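\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\pa}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Op}{\operatorname{Op}}

\newtheorem{maintheo}{{\sc Theorem}}
\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}

\title[Spectral determination of symmetric analytic domains]
{A short proof of spectral determination for analytic
$(\Z/2\Z)^n$-symmetric domains in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that a non-degenerate analytic domain in $\R^n$, with
the symmetries of an ellipsoid and one prescribed axis length, is determined
among such domains by its Dirichlet or Neumann spectrum, subject to one
exception when $n\ge5$. The result was stated by Hezari and Zelditch, whose
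argument leaves two possible values for each principal curvature at the ends
of the axis. We remove this ambiguity for $n\le4$, and for $n\ge5$ unless the
curvatures satisfy one of finitely many linear equations. In that case we
prove only that at most $2^{n-2}$ domains share a spectrum. Rellich's identity
and plane waves replace layer potentials and Feynman diagrams.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

This article gives a short proof of the inverse spectral result of Hezari and
Zelditch \cite{HZ1} for analytic domains symmetric in every coordinate
hyperplane. The planar case is due to Zelditch \cite{Z1,Z2} (see also
\cite{ISZ,HZ3}), following work of Colin de Verdi\`ere \cite{CV} on the
billiard map. General domains are not determined by their spectra \cite{GWW}.

We prove all that the argument of \cite{HZ1} establishes, and we fill most of
a gap in that argument. For $n\ge5$ a thin exceptional set of domains remains,
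and on it we fall short of the statement made in \cite{HZ1}. The gap is
described in \S\ref{SIGNS}.

\subsection{Statement of results}

Let $\varphi_\nu$ be a real orthonormal basis of eigenfunctions of a bounded
domain $\Omega\subset\R^n$, with $-\Delta\varphi_\nu=\lambda_\nu^2\varphi_\nu$
and with either Dirichlet (D) or Neumann (N) boundary conditions. Put
$d=n-1$. The class $\mathcal D_L$ consists of the bounded domains with
connected real analytic boundary such that:
\begin{itemize}
\item[(i)] $\Omega$ is invariant under reflection in each coordinate
hyperplane;
\item[(ii)] one coordinate axis carries a bouncing ball orbit $\gamma$ of
length $2L$;
\item[(iii)] for each $r\ge1$, the iterate $\gamma^r$ is the only closed
generalized billiard trajectory of length $2rL$;
\item[(iv)] the eigenvalues $\theta_1^{\pm1},\dots,\theta_d^{\pm1}$ of the
Poincar\'e map $P_\gamma$ satisfy no relation
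$\theta_1^{m_1}\cdots\theta_d^{m_d}=1$ with $0\ne m\in\Z^d$.
\end{itemize}
Elliptic, hyperbolic and mixed orbits are all allowed. This is the class of
\cite{HZ1}, with two tacit conventions made explicit. Connectedness of
$\pa\Omega$ is needed there for analytic continuation. Rational independence
of the angles $\arg\theta_j$ is needed there modulo $2\pi$, as in (iv), for
the iterates to be non-degenerate and the multiples of the angles to be dense
in the torus.

Write points as $X=(x,z)\in\R^d\times\R$, with $\gamma$ on the $z$-axis. By
(iii), $\gamma$ is centered at the origin. Near its endpoints $\pa\Omega$
consists of two \emph{caps} $z=\pm f(x)$, where $f(0)=L/2$ and $f$ is even in
each variable. The principal curvatures at the endpoints are recorded by
\[
c_j=1+L\,\pa_j^2f(0),\qquad j=1,\dots,d.
\]

\begin{maintheo}\label{MAIN}
Let $\Omega,\wt\Omega\in\mathcal D_L$ have the same Dirichlet spectrum, or the
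same Neumann spectrum. After a permutation of the coordinates of $\wt\Omega$,
there is a set $S\subset\{1,\dots,d\}$ such that $\wt c_j=-c_j$ for $j\in S$
and $\wt c_j=c_j$ for $j\notin S$. Moreover:
\begin{itemize}
\item[(a)] if $S$ is empty, then $\wt\Omega=\Omega$;
\item[(b)] if $S$ is not empty, then
\begin{equation}\label{EXC}
|S|\ \text{is even},\qquad |S|\ge4,\qquad \sum_{j\in S}c_j=0.
\end{equation}
\end{itemize}
\end{maintheo}

Thus for $n\le4$ the spectrum determines every domain in $\mathcal D_L$ up to
isometry, within that class. In any dimension it determines every $\Omega$ for
which no set $S$ satisfies \eqref{EXC}, for instance when the $c_j$ all have
one sign. In all cases at most $2^{n-2}$ isometry classes share a spectrum.

\subsection{Wave invariants at a bouncing ball orbit}

From now on we rescale so that $L=1$. We shall see that $\theta_j=\mu_j^2$,
where $\mu_j+\mu_j^{-1}=2c_j$. Define $s(r)=(s_1(r),\dots,s_d(r))$ and the
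differentiated wave trace $w$ by
\[
s_j(r)=\frac1{\mu_j-\mu_j^{-1}}\,\frac{\theta_j^r+1}{\theta_j^r-1},
\qquad
w(t)=2\sum_\nu\lambda_\nu\sin t\lambda_\nu .
\]

\begin{maintheo}\label{WAVE}
Let $\Omega\in\mathcal D_1$ and $r\ge1$. Modulo functions smooth near $t=2r$,
\begin{equation}\label{EXP}
w(t)\equiv\frac2\pi\operatorname{Re}\int_1^\infty ik\,e^{ik(2r-t)}Z_r(k)\,dk,
\end{equation}
where $Z_r(k)\sim\tau_r\big(1+\sum_{l\ge1}B_{r,l}k^{-l}\big)$ is a classical
symbol with the following properties.
\begin{enumerate}
\item $\tau_r=\prod_j\tau_r(c_j)$, where
$\tau_r(c_j)^{-2}=\theta_j^r+\theta_j^{-r}-2$ and
$\tau_r(-c_j)=(-1)^r\,\overline{\tau_r(c_j)}$.
\item $B_{r,1}=R_0(s(r))+rR_1(s(r))$, where $R_0,R_1$ are polynomials
independent of $r$, and
\[
R_1(0)=\tfrac i2\Delta f(0)\quad\text{\rm(D)},\qquad
R_1(0)=-\tfrac{3i}2\Delta f(0)\quad\text{\rm(N)}.
\]
\item If $\wt\Omega\in\mathcal D_1$ has $\wt f-f=P+O(|x|^{2m+2})$, where
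$m\ge2$ and $P=\sum_{|\alpha|=m}P_\alpha x^{2\alpha}$, then
\[
\wt B_{r,m-1}-B_{r,m-1}
=4r\,i^{m+1}\sum_{|\alpha|=m}\frac{(2\alpha)!}{2^m\alpha!}\,
P_\alpha\,s(r)^\alpha .
\]
\end{enumerate}
\end{maintheo}

By \eqref{EXP}, the numbers $\tau_r$ and $B_{r,l}$ are spectral invariants.
The existence of such an expansion and its leading term go back to
Guillemin--Melrose \cite{GM}, and (3) corresponds to the top order formula of
\cite{HZ1}. We prove all of Theorem \ref{WAVE} below.

\subsection{Determining the curvatures from wave invariants}\label{SIGNS}

The proof in \cite{HZ1} finds the $\theta_j$ from $|\det(I-P_\gamma^r)|$. It
then recovers the Taylor coefficients of $f$ inductively, treating the Hessian
of $f$ as known. But $\theta_j$ determines only $c_j^2$, so that argument
yields part (a) of Theorem \ref{MAIN} and does not show that $S$ is empty.

Hezari and Zelditch later pointed out this gap in the planar case, and closed
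it with the Maslov index \cite{HZ3}. In higher dimensions the Maslov index is
not enough. By Theorem \ref{WAVE}(1), changing the signs of two elliptic
$c_j$, or of two hyperbolic ones, leaves every $\tau_r$ unchanged. We use (2)
as well, which shows that the mean curvature at the endpoints is a spectral
invariant. We have not been able to exclude the remaining case \eqref{EXC},
and we know of no argument that does.

\subsection{Discussion and comparison of methods}

In \cite{HZ1,Z2} the trace is moved to the boundary by layer potentials. This
involves splitting the double layer operator, adding an exterior problem, and
estimating a Neumann series at complex frequencies. Feynman diagrams then
isolate the highest derivatives of $f$. The other known route
\cite{G,Z1,ISZ} constructs a quantum Birkhoff normal form.

We need none of these steps. Rellich's identity \cite{Re} puts the trace on
the boundary exactly. Plane waves give the monodromy operator in closed form,
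as a quotient of two explicit operators. A change in $f$ multiplies each of
them by an explicit factor, which gives (3). Both boundary conditions and all
types of orbit are treated together.

The ingredients have precedents. Our boundary formula is the dilation case of
the Hadamard formula in \cite{HZ2}. Matching plane waves on a curved mirror is
Rayleigh's method \cite{Ra}, and we use it inside the usual reflected wave
construction \cite{Ch}. Monodromy operators are used in \cite{SZ,ISZ,HZ1}, and
our rescaling is that of Gaussian beam theory \cite{BB}. Separating Taylor
coefficients by varying $r$ follows \cite{G,Z1,HZ1}. The recovery of the
$\theta_j$ is an easy case of a theorem of Fried \cite{F}, which we prove
directly.

\section{Background}

\subsection{Billiard map}

Write $f=\frac12+Q+f_4+O(|x|^6)$, where $Q(x)=\frac12\sum(c_j-1)x_j^2$ and
$f_4$ is quartic. We use $x$ as the coordinate on both caps. The billiard map
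from one cap to the other is generated by the distance, which is
$1+\frac12|x-x'|^2+Q(x)+Q(x')$ up to terms of order four. Its linearization is
therefore $\bigoplus\beta_j$, where
\begin{equation}\label{BETA}
\beta_j=\begin{pmatrix}c_j&1\\c_j^2-1&c_j\end{pmatrix},\qquad
\beta_j^{2r}=\begin{pmatrix}a_j&b_j\\(c_j^2-1)b_j&a_j\end{pmatrix}.
\end{equation}
The eigenvalues of $\beta_j$ are $\mu_j^{\pm1}$, and
$P_\gamma=\bigoplus\beta_j^2$, so $\theta_j=\mu_j^2$. Diagonalizing gives
\[
a_j=\frac{\theta_j^r+\theta_j^{-r}}2,\qquad
b_j=\frac{\theta_j^r-\theta_j^{-r}}{\mu_j-\mu_j^{-1}},\qquad
s_j(r)=\frac{b_j}{2(a_j-1)}.
\]
By (iv), $c_j\ne0,\pm1$, $a_j\ne1$ and $b_j\ne0$.

\subsection{The wave group on the boundary}

Let $N$ be the outward unit normal. Put
$e_\nu=\pa_N\varphi_\nu|_{\pa\Omega}$ in case (D) and
$e_\nu=\varphi_\nu|_{\pa\Omega}$ in case (N), and define
\[
K(t,q,q')=\sum_\nu\frac{\sin t\lambda_\nu}{\lambda_\nu}\,e_\nu(q)e_\nu(q'),
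\qquad q,q'\in\pa\Omega .
\]
Integrating
$(\Delta\varphi_\nu+\lambda_\nu^2\varphi_\nu)\,X\cdot\nabla\varphi_\nu=0$ by
parts gives Rellich's identity:
\[
2\lambda_\nu^2=\int_{\pa\Omega}(X\cdot N)\,e_\nu^2\quad\text{(D)},\qquad
2\lambda_\nu^2=\int_{\pa\Omega}(X\cdot N)
\big(\lambda_\nu^2e_\nu^2-|\nabla e_\nu|^2\big)\quad\text{(N)}.
\]
Hence, as distributions in $t$,
\begin{equation}\label{RELLICH}
w(t)=\Tr_{\pa\Omega}WK(t),\qquad
W=\begin{cases}X\cdot N&\text{(D)},\\
-(X\cdot N)\pa_t^2+\operatorname{div}\big((X\cdot N)\nabla\big)&\text{(N)},
\end{cases}
\end{equation}
where $\operatorname{div}$ and $\nabla$ are those of $\pa\Omega$.

The kernel $K$ describes the response to boundary data. Let $u$ solve the wave
equation in $\Omega$ and vanish for $t\ll0$. Suppose that $u=g$ (D), or
$\pa_Nu=g$ (N), on the boundary, with $g$ compactly supported in time. By
Green's formula, $(\pa_t^2+\lambda_\nu^2)\langle u,\varphi_\nu\rangle$ equals
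$-\langle g,e_\nu\rangle$ (D) or $\langle g,e_\nu\rangle$ (N). So at times
after the support of $g$,
\begin{equation}\label{RESPONSE}
\pa_Nu|_{\pa\Omega}=-K*g\quad\text{(D)},\qquad
u|_{\pa\Omega}=K*g\quad\text{(N)},
\end{equation}
where $*$ is convolution in time. Applied to this mixed problem, the
propagation of singularities theorem reads as follows.

\begin{theo}[Melrose--Sj\"ostrand \cite{MS}]\label{PROP}
If $t>0$ and $(t,\tau;q,\eta;q',-\eta')\in WF(K)$, then $\tau\ne0$, and a
generalized billiard trajectory of length $t$ runs from $q'$ to $q$ with
initial and final tangential velocities $-\eta'/\tau$ and $-\eta/\tau$.
\end{theo}

\subsection{Rescaled Fourier integral operators}

Put $h=1/k$ and $D=-i\pa$. We write $\Op(p)=p(x,hD)$ for the quantization with
$x$ to the left of $hD$. We use the standard calculus \cite{Zw} of
semiclassical Fourier integral operators of order zero with classical symbols.
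Their canonical transformations will fix $0\in T^*\R^d$, and identities and
inverses are microlocal near that point. Let
$I_hv(x)=h^{-d/4}v(x/\sqrt h)$.

\begin{lem}\label{SCALE}
Let $T$ be such an operator, with phase vanishing at the origin. There are a
metaplectic operator $T_0$, quantizing the linearized canonical
transformation, and differential operators $A_l$ with polynomial coefficients
such that
\[
I_h^{-1}TI_hv\sim\sum_{l\ge0}h^{l/2}A_lT_0v\quad\text{in }L^2,
\qquad v\in\mathcal S(\R^d).
\]
The expansion of a product or inverse is the formal product or inverse of the
expansions. Suppose that $T$ has kernel $h^{-d/2}e^{i\Phi(x,x')/h}p(x,x',h)$,
supported close to the origin, and that $\Phi(x,x)$ has a non-degenerate
critical point at $0$. Then
\[
\Tr T\sim\sum_{l\ge0}h^{l/2}\Tr(A_lT_0),
\]
where each trace on the right is the oscillatory integral of the kernel over
the diagonal.
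\end{lem}

\begin{proof}
This is the familiar action on wave packets (cf.\ \cite{GUW}). Write $T$ as an
oscillatory integral using a generating function, and replace each variable by
$\sqrt h$ times a new one. Keep the quadratic part of the phase in the
exponent and apply Taylor's formula to the rest. The remainders are powers of
$\sqrt h$ times functions of polynomial growth. They are controlled by the
rapid decay of $v$ or $\hat v$, and integration by parts gives decay in the
output variable. Expansions can be composed and inverted because the operators
are bounded on $L^2$ uniformly in $h$, and $A_lT_0$ preserves $\mathcal S$.
Finally, the stationary phase series for $\int T(x,x)\,dx$ is obtained by the
same substitution and Taylor expansion, followed by termwise integration.
\end{proof}

\section{Monodromy operator and trace formula}

Let $\zeta=\sqrt{1-|\xi|^2}$. For $v$ microlocalized near the origin, the
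superpositions of plane waves $U_\pm v(x,z)=\Op(e^{\pm ikz\zeta})v(x)$ solve
$(\Delta+k^2)U_\pm v=0$. Define
\begin{equation}\label{EF}
E_\pm=\Op\big(e^{\pm ikf\zeta}\big),\qquad
F_\pm=\Op\big((\zeta\mp\xi\cdot\nabla f)\,e^{\pm ikf\zeta}\big).
\end{equation}
These are Fourier integral operators with generating functions
$x\cdot\xi\pm f(x)\zeta(\xi)$, and they are elliptic at the origin.

With $J=\sqrt{1+|\nabla f|^2}$, we have
$J\pa_N=\pm\pa_z-\nabla f\cdot\nabla_x$ on the cap $z=\pm f$. The wave $U_-v$
travels from the upper cap to the lower one, and $U_+v$ travels the other way.
For either wave, the Cauchy data $(u,J\pa_Nu)$ are
\begin{equation}\label{CAUCHY}
(E_-v,\,-ikF_-v)\ \text{ on departure},\qquad
(E_+v,\,ikF_+v)\ \text{ on arrival}.
\end{equation}
Put $(G_\pm,H_\pm)=(E_\pm,F_\pm)$ in case (D), and
$(G_\pm,H_\pm)=(F_\pm,E_\pm)$ in case (N). The \emph{monodromy operator} for
one crossing is
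\[
M=G_+G_-^{-1}.
\]
We also need the pseudodifferential operators
\[
Y=H_+G_+^{-1}+H_-G_-^{-1},\qquad
C=WJ^{-1}Y\ \ \text{(D)},\qquad C=h^2JWY\ \ \text{(N)},
\]
where $-\pa_t^2$ is replaced by $k^2$ in $W$.

\begin{prop}\label{TRACE}
Formula \eqref{EXP} holds with $Z_r(k)=e^{-2irk}\Tr(CM^{2r}\chi)$. Here $\chi$
is a pseudodifferential cutoff, equal to the identity near $0\in T^*\R^d$,
whose support is sufficiently small in terms of $r$.
\end{prop}

\begin{proof}
Let $\chi$ act on $\R\times\pa\Omega$, on the upper cap, with $k$ the modulus
of the frequency dual to $t$. Bounded frequencies contribute only smooth
terms. Let $\chi'$ be the mirror image of $\chi$ on the lower cap. Restricting
$K$ to the diagonal and integrating retains only the points of $WF(K)$ with
$(q,\eta)=(q',\eta')$. By Theorem \ref{PROP} these come from closed
trajectories. So by (iii), $\Tr WK(1-\chi-\chi')$ is smooth near $t=2r$. By
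\eqref{RELLICH} and symmetry, $w\equiv2\Tr WK\chi$ there. Since $w$ is real,
it suffices to treat time dependence $e^{-ikt}$ with $k\ge1$.

We compute $K\chi$ from \eqref{RESPONSE}. Take $g$ in the range of $\chi$,
singular only at $t=0$, and use the same letter for its Fourier transform in
time. Prescribe $u=g$ (D), or $J\pa_Nu=-ikg$ (N). With $\epsilon=-1$ in case
(D) and $\epsilon=1$ in case (N), set
\[
v_p=\epsilon^p\,G_-^{-1}M^pg,\qquad 0\le p\le2r .
\]
Let $u_p$ be the inverse Fourier transform in time of $U_-v_p$ for even $p$,
and of $U_+v_p$ for odd $p$. Each $u_p$ solves the free wave equation. By
\eqref{CAUCHY}, $u_0$ has the prescribed datum on the upper cap. Since
$G_-v_{p+1}=\epsilon G_+v_p$, the sum $u_p+u_{p+1}$ satisfies the homogeneous
boundary condition, modulo smooth terms, on the cap where $u_p$ arrives.

Choose a cutoff $\psi(X)$ equal to $1$ near the segment $\gamma$ and supported
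in a neighborhood of it in which $\Omega=\{|z|<f(x)\}$. The singularities of
$u_p$ lie on lines close to the $z$-axis. If $\chi$ has small support, they
avoid $\overline\Omega\cap\operatorname{supp}\nabla\psi$, and $\psi u_p$ is
singular in $\overline\Omega$ only at times close to $[p,p+1]$. Thus
$\psi\sum_pu_p$ is smooth for $t<-\frac12$ and solves the mixed problem with
smooth errors for $t<2r+\frac12$. It therefore differs there from the true
solution by a smooth function.

Near $t=2r$, only $u_{2r-1}$ and $u_{2r}$ are singular on the upper cap. We
have $v_{2r-1}=\epsilon G_+^{-1}M^{2r}g$ and $v_{2r}=G_-^{-1}M^{2r}g$, so
\eqref{CAUCHY} gives
\[
J\pa_Nu=-ik\,YM^{2r}g\quad\text{(D)},\qquad u=YM^{2r}g\quad\text{(N)}.
\]
By \eqref{RESPONSE}, $K\chi$ agrees near $t=2r$, modulo a smooth kernel, with
the inverse Fourier transform of
\[
ik\,J^{-1}YM^{2r}\chi\quad\text{(D)},\qquad
ik^{-1}YM^{2r}J\chi\quad\text{(N)}.
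\]
Apply $W$ and take the trace. In case (N), move $J$ to the front, which
replaces $\chi$ by the equally admissible cutoff $J\chi J^{-1}$. The result is
$ik\Tr(CM^{2r}\chi)$ in both cases. Counting two caps and two signs of the
frequency gives \eqref{EXP}.
\end{proof}

\section{Stationary phase calculation of the wave invariants}

\subsection{Expansion of the monodromy operator}

From now on operators stand for their expansions in Lemma \ref{SCALE}, with
the factors $e^{\pm ik/2}$ kept in front. Under $x=\sqrt h\,y$ and
$\xi=\sqrt h\,\eta$,
\[
kf\zeta=\tfrac k2+Q(y)-\tfrac14|\eta|^2
+h\big(f_4(y)-\tfrac12Q(y)|\eta|^2-\tfrac1{16}|\eta|^4\big)+O(h^2).
\]
Only integer powers of $h$ occur, because $f$ is even. Functions of $y$ stand
to the left in \eqref{EF}, so
\begin{equation}\label{GPM}
G_\pm=e^{\pm ik/2}\,e^{\pm iQ}\,\big(1+hA_\pm+O(h^2)\big)\,e^{\mp i|D|^2/4},
\end{equation}
where
\begin{equation}\label{APM}
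A_\pm=\pm i\big(f_4-\tfrac12Q|D|^2-\tfrac1{16}|D|^4\big)
+\begin{cases}0&\text{(D)},\\
-\frac12|D|^2\mp\nabla Q\cdot D&\text{(N)}.\end{cases}
\end{equation}
The operators $H_\pm$ have the same leading terms as $G_\pm$, so
$H_\pm G_\pm^{-1}=1+O(h)$. Also
$X\cdot N=(f-x\cdot\nabla f)/J=\frac12+O(h)$. Therefore
\[
C=1+hC_1+O(h^2),\qquad M=e^{ik}\big(1+hM_1+O(h^2)\big)M_0,
\]
where $M_0=e^{iQ}e^{-i|D|^2/2}e^{iQ}$. The operator $M_1$ is a metaplectic
conjugate of $A_+$ minus a metaplectic conjugate of $A_-$.

The kernel of $M_0$ is
$(2\pi i)^{-d/2}\exp i\big(\frac12|y-y'|^2+Q(y)+Q(y')\big)$, so $M_0$
quantizes $\bigoplus\beta_j$. Since $b_j\ne0$ and $a_j\ne1$ in \eqref{BETA},
the last part of Lemma \ref{SCALE} applies to $e^{-2irk}CM^{2r}\chi$. Hence
$Z_r$ is a classical symbol whose expansion may be computed term by term. Its
leading coefficient is $\tau_r=\Tr M_0^{2r}$.

\begin{lem}\label{GAUSS}
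If $A$ has polynomial Weyl symbol $p(y,\eta)$, then
$\Tr(AM_0^{2r})=\tau_r\langle A\rangle_r$, where
\[
\langle A\rangle_r=\Big[\exp\Big(\frac i2\sum_js_j(r)
\big(\pa_{y_j}^2+(1-c_j^2)\pa_{\eta_j}^2\big)\Big)p\Big](0,0).
\]
Moreover $\langle M_0AM_0^{-1}\rangle_r=\langle A\rangle_r$.
\end{lem}

\begin{proof}
The variables separate, so take $d=1$ and drop the index $j$. By \eqref{BETA},
the kernel $\mathcal M(y,y')$ of $M_0^{2r}$ is a constant times
$\exp\frac i{2b}(ay^2-2yy'+ay'^2)$. For real $u,v$,
\begin{align*}
\Tr\big(e^{i(uy+vD)}M_0^{2r}\big)
&=\int e^{iuy}\mathcal M(y+\tfrac v2,y-\tfrac v2)\,dy\\
&=\tau_r\exp\Big(-\frac{ib}{4(a-1)}u^2+\frac{i(a+1)}{4b}v^2\Big).
\end{align*}
Since $a^2-1=(c^2-1)b^2$, the exponent equals
$-\frac i2s(r)\big(u^2+(1-c^2)v^2\big)$. Differentiating at $u=v=0$ gives the
formula. The last assertion is cyclicity of the trace.
\end{proof}

\subsection{Proof of Theorem \ref{WAVE}}

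(1) The kernel of $M_0$ gives $\tau_r=\prod_j\tau_r(c_j)$, where
\[
\tau_r(c)=(2\pi i)^{-r}\int_{\R^{2r}}
\exp\Big(i\sum_{p\in\Z/2r\Z}(cy_p^2-y_py_{p+1})\Big)\,dy .
\]
The Hessian of the phase is circulant, with eigenvalues $2c-\rho-\rho^{-1}$
for $\rho^{2r}=1$. Their product is $\theta^r+\theta^{-r}-2$, and this equals
$\tau_r(c)^{-2}$. The substitution $y_p\mapsto(-1)^py_p$ turns the phase for
$-c$ into the negative of the phase for $c$. Hence
$\tau_r(-c)=(-1)^r\overline{\tau_r(c)}$.

\smallskip
(2) By Lemma \ref{GAUSS},
$B_{r,1}=\langle C_1\rangle_r+2r\langle M_1\rangle_r$, and both brackets are
polynomials in $s(r)$ with coefficients independent of $r$. The constant term
of $\langle A\rangle_r$ is the value $\omega(A)$ of the Weyl symbol of $A$ at
the origin. Metaplectic conjugation composes Weyl symbols with a linear map,
so it preserves $\omega$. Therefore
\[
R_1(0)=2\omega(M_1)=2\big(\omega(A_+)-\omega(A_-)\big).
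\]
For an operator $p(y,D)$ with $y$ on the left, $\omega$ equals
$(e^{\frac i2\pa_y\cdot\pa_\eta}p)(0,0)$. Thus $\omega$ vanishes on $f_4$,
$|D|^2$ and $|D|^4$, while
\[
\omega(Q|D|^2)=-\tfrac14\Delta f(0),\qquad
\omega(\nabla Q\cdot D)=\tfrac i2\Delta f(0).
\]
By \eqref{APM}, $\omega(A_\pm)=\pm\frac i8\Delta f(0)$ in case (D), and
$\omega(A_\pm)=\mp\frac{3i}8\Delta f(0)$ in case (N). This proves (2).

\smallskip
(3) In the rescaled variables, $k(\wt f-f)\zeta=h^{m-1}P(y)+O(h^m)$. The
quantities $\xi\cdot\nabla f$, $J$, $X\cdot N$ and the metric of the cap all
change by $O(h^m)$. Since $2(m-1)\ge m$, \eqref{EF} gives
\[
\wt G_\pm=(1\pm ih^{m-1}P)\,G_\pm+O(h^m),
\]
and likewise for $H_\pm$. As $H_\pm G_\pm^{-1}=1+O(h)$, the new factors cancel
in $\wt Y$ up to $O(h^m)$. Consequently
\[
\wt C=C+O(h^m),\qquad \wt M=M+ih^{m-1}(PM+MP)+O(h^m).
\]
At order $h^{m-1}$, the product $\wt M^{2r}$ thus acquires $4r$ terms, each
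with one factor $iP$. By Lemma \ref{GAUSS} they all have the same trace, so
\[
\wt Z_r-Z_r=4ir\,\tau_r\langle P\rangle_r\,h^{m-1}+O(h^m).
\]
Finally, $\langle y^{2\alpha}\rangle_r
=\frac{(2\alpha)!}{2^m\alpha!}\,i^m s(r)^\alpha$ for $|\alpha|=m$.\qed

\section{Recovering the Taylor coefficients and the proof of Theorem \ref{MAIN}}

We use the elementary fact that the sequences $r\mapsto r^l\vartheta^r$, for
distinct pairs $(l,\vartheta)$ with $l\ge0$ an integer and $\vartheta\ne0$,
are linearly independent. By (iv), the numbers
$\theta^\alpha=\prod_j\theta_j^{\alpha_j}$, $\alpha\in\Z^d$, are distinct.

\begin{lem}\label{INDEP}
If $R$ is a polynomial and $R(r,s(r))=0$ for all $r\ge1$, then $R=0$.
\end{lem}

\begin{proof}
Each $s_j(r)$ is an invertible fractional linear function of $\theta_j^r$. If
$R\ne0$, clearing denominators gives a non-trivial linear relation among the
sequences $r^l(\theta^\alpha)^r$, which is impossible.
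\end{proof}

Now let $\Omega,\wt\Omega\in\mathcal D_1$ be isospectral. Then
$\wt\tau_r=\tau_r$ and $\wt B_{r,l}=B_{r,l}$ for all $r$ and $l$.

\smallskip\noindent\emph{The curvatures up to sign.}
By Theorem \ref{WAVE}(1),
\[
\tau_r^{-2}=\sum_{\alpha\in\{-1,0,1\}^d}
(-2)^{d-\sum_j|\alpha_j|}\,(\theta^\alpha)^r .
\]
This sequence determines the bases $\theta^\alpha$ and their coefficients. The
bases with coefficient $(-2)^{d-1}$ are exactly the $\theta_j^{\pm1}$. Since
$4c_j^2=\theta_j+\theta_j^{-1}+2$, we can permute the coordinates so that
$\wt c_j=\varepsilon_jc_j$ with $\varepsilon_j=\pm1$. Let
$S=\{j:\varepsilon_j=-1\}$.

\smallskip\noindent\emph{Proof of (b).}
By Theorem \ref{WAVE}(1), $\tau_r(c_j)$ is real if $|c_j|>1$ and imaginary if
$|c_j|<1$. If $S$ contains $e$ indices of the second kind, then
$1=\wt\tau_r/\tau_r=(-1)^{r|S|+e}$. Taking $r=1$ and $r=2$ shows that $|S|$ is
even.

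We may take $\wt\mu_j=\varepsilon_j\mu_j$, so that
$\wt s_j(r)=\varepsilon_js_j(r)$. Theorem \ref{WAVE}(2) and Lemma \ref{INDEP}
give $R_1(s)=\wt R_1(\varepsilon_1s_1,\dots,\varepsilon_ds_d)$ as polynomials
in $s$. At $s=0$ this says $\Delta f(0)=\Delta\wt f(0)$, that is,
$\sum_{j\in S}c_j=0$. If $S=\{i,j\}$, then $c_i=-c_j$ and so
$\theta_i=\theta_j^{\pm1}$, contrary to (iv). Hence a non-empty $S$ has at
least four elements.

\smallskip\noindent\emph{Proof of (a).}
Let $S$ be empty. Then $f$ and $\wt f$ agree to second order. If their Taylor
series differ, the lowest order term of the difference is a non-zero
polynomial $P$ as in Theorem \ref{WAVE}(3), because both functions are even in
each variable. That formula and Lemma \ref{INDEP} force $P=0$, a
contradiction. By analyticity, $f=\wt f$ near $0$.

The set of points of $\pa\Omega$ near which the two boundaries coincide is
therefore open and non-empty. It is also closed: at a limit point, both
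boundaries are analytic graphs over the same tangent plane, and the graphs
agree on an open set. Since both boundaries are connected,
$\pa\Omega=\pa\wt\Omega$, and hence $\Omega=\wt\Omega$.\qed

\begin{thebibliography}{GWW}

\bibitem[BB]{BB} V. M. Babi\v c and V. S. Buldyrev, \emph{Short-Wavelength
Diffraction Theory}, Springer, 1991.

\bibitem[Ch]{Ch} J. Chazarain, Construction de la param\'etrix du probl\`eme
mixte hyperbolique pour l'\'equation des ondes, C. R. Acad. Sci. Paris 276
(1973), 1213--1215.

\bibitem[CV]{CV} Y. Colin de Verdi\`ere, Sur les longueurs des trajectoires
p\'eriodiques d'un billard, in \emph{G\'eom\'etrie symplectique et de
contact}, Hermann, 1984, 122--139.

\bibitem[F]{F} D. Fried, Cyclic resultants of reciprocal polynomials, Lecture
Notes in Math. 1345, Springer, 1988, 124--128.

\bibitem[GWW]{GWW} C. Gordon, D. Webb and S. Wolpert, Isospectral plane
domains and surfaces via Riemannian orbifolds, Invent. Math. 110 (1992),
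1--22.

\bibitem[G]{G} V. Guillemin, Wave-trace invariants, Duke Math. J. 83 (1996),
287--352.

\bibitem[GM]{GM} V. Guillemin and R. Melrose, The Poisson summation formula
for manifolds with boundary, Adv. Math. 32 (1979), 204--232.

\bibitem[GUW]{GUW} V. Guillemin, A. Uribe and Z. Wang, Semiclassical states
associated to isotropic submanifolds of phase space, arXiv:1511.01241.

\bibitem[HZ1]{HZ1} H. Hezari and S. Zelditch, Inverse spectral problem for
analytic $(\Z/2\Z)^n$-symmetric domains in $\R^n$, Geom. Funct. Anal. 20
(2010), 160--191; arXiv:0902.1373.

\bibitem[HZ2]{HZ2} H. Hezari and S. Zelditch, $C^\infty$ spectral rigidity of
the ellipse, Anal. PDE 5 (2012), 1105--1132.

\bibitem[HZ3]{HZ3} H. Hezari and S. Zelditch, Centrally symmetric analytic
plane domains are spectrally determined in this class, arXiv:2104.08534.

\bibitem[ISZ]{ISZ} A. Iantchenko, J. Sj\"ostrand and M. Zworski, Birkhoff
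normal forms in semi-classical inverse problems, Math. Res. Lett. 9 (2002),
337--362.

\bibitem[MS]{MS} R. Melrose and J. Sj\"ostrand, Singularities of boundary
value problems I, II, Comm. Pure Appl. Math. 31 (1978), 593--617; 35 (1982),
129--168.

\bibitem[Ra]{Ra} Lord Rayleigh, On the dynamical theory of gratings, Proc.
Roy. Soc. London A 79 (1907), 399--416.

\bibitem[Re]{Re} F. Rellich, Darstellung der Eigenwerte von
$\Delta u+\lambda u=0$ durch ein Randintegral, Math. Z. 46 (1940), 635--636.

\bibitem[SZ]{SZ} J. Sj\"ostrand and M. Zworski, Quantum monodromy and
semi-classical trace formulae, J. Math. Pures Appl. 81 (2002), 1--33.

\bibitem[Z1]{Z1} S. Zelditch, Spectral determination of analytic
bi-axisymmetric plane domains, Geom. Funct. Anal. 10 (2000), 628--677.

\bibitem[Z2]{Z2} S. Zelditch, Inverse spectral problem for analytic domains,
II: $\Z_2$-symmetric domains, Ann. of Math. 170 (2009), 205--269.

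\bibitem[Zw]{Zw} M. Zworski, \emph{Semiclassical Analysis}, Amer. Math. Soc.,
2012.

\end{thebibliography}

\end{document}
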